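\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathscr B}
\newcommand{\mfC}{\mathfrak C}
\newcommand{\mfm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\mathrm{Cov}}

\title{A short proof of local well-posedness for the stochastic Ginzburg-Landau equation with harmonic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a self-contained construction of local solutions to the complex Ginzburg-Landau equation with harmonic potential, renormalised by a constant, throughout the subcritical regime. The solution is the sum of its Taylor series in the coupling. All stochastic estimates come from one induction along Duch's flow equation, in which an averaging lemma replaces the cumulants. The same induction treats the potential, the initial time and the initial condition. This proves the main theorem of Mackowiak and Minguella in a corrected form. A correction is needed: we show that the solution misses the Besov space they state, and that for coloured noise the counterterm can depend on the argument of the dissipation parameter.
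\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the limit $\eps\to0$ in the equation
\begin{equation}\label{eq:GL}
\partial_tu_\eps^\gamma+\gamma Hu_\eps^\gamma=-\gamma\big(\lambda|u_\eps^\gamma|^2-\mfC_\eps\big)u_\eps^\gamma+\sqrt{2\Re\gamma}\,\xi_\eps\,,\qquad u_\eps^\gamma(0)=u_0^\eps\,,
\end{equation}
on $\R^d$, where $H=-\Delta+|x|^2$, $\lambda\in\R$ and $\Re\gamma>0$. The noise and the deterministic initial condition are mollified in space: $\xi_\eps=\rho_\eps*\xi$ and $u_0^\eps=\rho_\eps*u_0$, with $\rho$ real, smooth, of integral one and supported in the unit ball. The noise $\xi$ is centred, Gaussian, white in time and circular, meaning that its law is invariant under multiplication by a phase. Its spatial covariance $\Cov$ is real, and
\begin{equation}\label{eq:cov}
0\le\widehat{\Cov}(\zeta)\lesssim_\kappa\langle\zeta\rangle^{2\beta-2-d+\kappa}\quad\text{for all }\kappa>0\,,\qquad 2<\beta<3\wedge(2+d/4)\,.
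\end{equation}

This covers the noises of Mackowiak and Minguella \cite{MM26}, which have regularity $-\beta-\kappa$ and satisfy $|\partial^l\Cov(x)|\lesssim e^{-c|x|}|x|^{2-2\beta-|l|}$. To see it, cut $\Cov$ smoothly at $|x|=1/|\zeta|$, integrate by parts in the outer piece, and bound the inner piece by the regularity of $\xi$. White noise in dimension three corresponds to $\beta=5/2$. Upper bounds also allow noises that are smooth in space, so statements about divergences will need
\begin{equation}\label{eq:lower}
\widehat{\Cov}(\zeta)\gtrsim|\zeta|^{2\beta-2-d}\qquad\text{for large }\zeta\,.
\end{equation}

\subsection{Main results}

Let $U_\eps$ solve \eqref{eq:GL} with $\lambda=\mfC_\eps=0$, and let $U$ be its unmollified version. We write $\B^s_{p,q}$ for the Besov spaces of $H$ and $C_T\B$ for $C([0,T];\B)$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:cov}. There is a deterministic constant $\mfC_\eps\in\C$, polynomial in $\lambda$ and depending on $\gamma$ only through $\arg\gamma$, with the following properties.
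\begin{enumerate}
\item \emph{Convergence.} Let $p,q\in[1,\infty]$ and $u_0\in\B^{-\sigma}_{p,q}$ with $0<\sigma<\frac23\wedge(1-\frac dp)$. Put $\omega_0=(\beta-2)\vee(\sigma+\frac dp)$ and let $\theta>0\vee(3\omega_0-2)$. There is a random time $T>0$ such that $u_\eps^\gamma$ exists on $[0,T]$ with probability tending to one and, in probability,
\[
u_\eps^\gamma\to u^\gamma\ \text{ in }C_T\B^{-\omega_0-\kappa}_{\infty,\infty}\ \text{ for all }\kappa>0\,,\qquad
u_\eps^\gamma-U_\eps\to u^\gamma-U\ \text{ in }C_T\B^{-\theta}_{\infty,\infty}\,.
\]
The limit does not depend on $\rho$.
\item \emph{Uniqueness of the constant.} These convergences hold with $\mfC_\eps+b_\eps$ in place of $\mfC_\eps$, for all such $u_0$ and $\theta$, if and only if $b_\eps$ has a limit in $\C$.
\item \emph{Divergence and non-triviality.} Assume \eqref{eq:lower}. If $\lambda\neq0$, then $|\mfC_\eps|\to\infty$. If $\theta<\beta-2$, then almost surely, for almost every $t<T$, $u^\gamma(t)$ lies in none of the spaces $\B^{2-\beta}_{p',q'}$, $p',q'\in[1,\infty]$.
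\item \emph{Complex times.} There is an extension of $u^1$ to complex times such that the processes $u^\gamma(t,x)$ and $u^1(\gamma t,x)$ have the same law.
\end{enumerate}
\end{theorem}

\begin{proof}
Part 1 and sufficiency in part 2 are proved in Section \ref{sec:OH}. They rest on the estimates of Section \ref{sec:flow}, whose probabilistic part is proved in Section \ref{sec:proba}. Part 4 is Section \ref{sec:complex}. The divergence is Lemma \ref{lem:size}, and the two remaining claims are in Appendix \ref{app:B}.
\end{proof}

\begin{proposition}\label{prop:gamma}
If $\beta<5/2$, or if $d=3$ and $\xi$ is white, then $\mfC_\eps$ differs by a convergent shift from a real constant that does not depend on $\gamma$.

In contrast, let $d\ge4$, $\beta=5/2$, $\widehat{\Cov}=\langle\zeta\rangle^{3-d}$ and $\lambda\ne0$. Then $\mfC_\eps$ is real for real $\gamma$, and $|\Im\mfC_\eps|\to\infty$ for every other $\gamma$.
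\end{proposition}

\begin{remark}
The main theorem of \cite{MM26} asserts convergence in $L^\infty_t\B^{2-\beta}_{p,q}$ for all $\sigma<\beta$, with a divergent constant that is independent of $\gamma$. We do not prove that statement, which is false as printed. Theorem \ref{thm:main} keeps every $d$, $\beta$, $\lambda$ and $\gamma$, and differs from it in three ways.
\begin{enumerate}
\item \emph{The target space.} By part 3, the solution misses $\B^{2-\beta}_{p,q}$ even when $u_0=0$. The defect comes from $U$. If $\omega_0<\beta/3$, which always holds for $p=\infty$, we may take $\theta<\beta-2$. Then $u_\eps^\gamma-U_\eps$ does converge in $C_T\B^{2-\beta-d/p'}_{p',q'}$ for all $p',q'$.
\item \emph{The initial condition.} Convergence in $L^\infty_t\B^{2-\beta}_{p,q}$ would force $u_0\in\B^{2-\beta}_{p,q}$. Our two restrictions on $\sigma$ are the thresholds of the cubic heat equation without noise: $1-d/p$ is its scaling exponent, and it has norm inflation in $B^{-\sigma}_{\infty,\infty}$ for $\sigma\ge2/3$ \cite{COW22}. We prove no convergence, in any topology, for rougher data.
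\item \emph{The constant.} The second covariance in Proposition \ref{prop:gamma} satisfies the hypotheses of \cite{MM26}. By part 2, no constant independent of $\gamma$ renormalises it. Also, $\mfC_\eps$ stays bounded when $\Cov$ is a Schwartz function, so divergence needs a hypothesis such as \eqref{eq:lower}.
\end{enumerate}
As in \cite{MM26}, the constant is computed from the Laplacian alone.
\end{remark}

\subsection{Strategy of proof}

We cut the kernel off at distance $\mu$ in space as well as in time, so that the effective force at scale $\mu$ is a strictly local function of the noise. The flow equation writes each of its coefficients as an integral, over $\nu\le\mu$, of products of earlier coefficients. On a box of size $\nu$ such a product is bounded by H\"older's inequality. Testing at scale $\mu$ takes an average over many boxes.

The key point is that averaging reduces fluctuations by the factor $(\nu/\mu)^{1+2\alpha}$, where $\alpha\approx\beta-2$ (Lemma \ref{lem:av}). The worst nonlinear coefficient built from the noise has degree $-3\alpha$, and $1+2\alpha>3\alpha$ is exactly subcriticality. So all fluctuations can be integrated from $\nu=0$. Only expectations need the counterterms, and only there is stationarity used. The potential and the initial data can therefore be carried through the same induction.

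The resulting bounds make the Taylor series in $\lambda$ converge for short times. Its coefficients are polynomials in the data, so convergence as $\eps\to0$ follows from the uniform bounds. We need no hierarchy of cumulants, no successive transfer between four families of coefficients, no fixed point for a remainder, and no second induction for differences.

\subsection{Literature}

The problem and the extension to complex times are taken from \cite{MM26}. The proof there relies on the cumulant analysis of \cite{DGR23} and on the treatment of the oscillator in \cite{FMM26}. From the latter we borrow the observation that the difference between the Mehler and heat kernels gains two degrees at the price of a factor $|x|^2$. Earlier results in dimension three concern the torus \cite{HIN17}, or the purely dissipative equation with a counterterm depending on $x$; see \cite{DFT26} and its references.

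Renormalisation group methods for singular equations start with Kupiainen \cite{Kup16}. The flow equation, its power counting, the Taylor expansion that fixes the counterterms, and the idea of summing the series in the coupling are due to Duch \cite{Duc21,Duc22}; see also \cite{Duc25}. Controlling fluctuations by a Poincar\'e inequality and expectations by the counterterms is the idea of Linares, Otto, Tempelmayr and Tsatsoulis \cite{LOTT24}. It was extended to general regularity structures in \cite{HS24} and to paracontrolled calculus in \cite{BM26}. Those general theories must build an expansion of the Malliavin derivative, whereas here one fixed norm of it suffices. Averaging over boxes is familiar from stochastic homogenisation, and deducing Lipschitz bounds from analyticity is an old device in renormalisation. To our knowledge, closing the flow hierarchy by Lemma \ref{lem:av} is new. No result on singular equations is used below.

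\subsection{Notations}

We write $z=(t,x)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Space-time balls $B(z,\mu)$ are parabolic, and $\mathbb L_\mu=\mu^2\mathbb Z\times\mu\mathbb Z^d$. We identify $\C$ with $\R^2$, so ``linear'' and ``polynomial'' refer to the real structure. Outside Section \ref{sec:complex} we assume $|\gamma|=1$.

\medskip\noindent\textit{Exponents.} We fix an irrational $\alpha$ and numbers $\varsigma,\omega,\theta$ with
\[
0<\alpha<1\wedge\tfrac d4\,,\qquad \tfrac dp<\varsigma<1\wedge\big(\tfrac23+\tfrac dp\big)\,,\qquad\alpha\vee\varsigma<\omega<1\,,\qquad 0\vee(3\omega-2)<\theta<\omega\,,
\]
and set $\delta=2(1-\omega)$ and $n_0=\lceil3/\delta\rceil$. For Theorem \ref{thm:main}, where we may assume $\theta<\omega_0$, we take $\alpha,\varsigma,\omega$ slightly larger than $\beta-2$, $\sigma+d/p$ and $\omega_0$.

\medskip\noindent\textit{Tests.} For a large integer $r$, let $\|\phi\|_\mu=\max_{|l|\le r}\|(\mu^2\partial_t,\mu\nabla)^l\phi\|_\infty$. This norm increases with $\mu$. A \emph{test of scale $\mu$ at $z$} consists of a real $\psi$ supported in $B(z,\mu)$ with $\|\psi\|_\mu\le\mu^{-d-2}$, and of a list $\phi=(\phi_1,\dots,\phi_m)$ with $\|\phi_i\|_\mu\le1$. Supports of radius $O(\mu)$ reduce to this case by a partition of unity. For $\nu\le\mu$, a partition of unity also gives
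\begin{equation}\label{eq:split}
\psi=(\nu/\mu)^{d+2}\sum_{w\in\mathbb L_\nu\cap B(z,C\mu)}\psi_w\,,
\end{equation}
where $(\psi_w,\phi)$ is, up to constants, a test of scale $\nu$ at $w$. For a multilinear map $F$ we write $F(\psi;\phi)=\int\psi\,F(\phi_1,\dots,\phi_m)$.

\medskip\noindent\textit{Multi-indices and power counting.} An index $a=(n,m,j,k)$ records the order $n$ in $\lambda$, the number $m$ of legs, the number $j$ of initial conditions, and the number $k$ of corrections to the heat kernel. It satisfies $m+j\le2n+1$ and $k\le3n$, with $m=0$ if $n=0$. Set
\[
|a|=3n+1-m\ge1\,,\qquad\deg a=2(n-1)-\alpha(2n+1-m-j)-\varsigma j+2k\,.
\]
Think of $2n+1$ slots, of which $m$ have weight $0$, $j$ have weight $\varsigma$, and the others have weight $\alpha$. All weights are below one, so for $n\ge1$
\begin{equation}\label{eq:three}
\deg a\ge2k-(\text{the total weight of any three slots})\,.
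\end{equation}

\medskip\noindent\textit{Kernels.} Let $G$ be the kernel of $(\partial_t-\gamma\Delta)^{-1}$ and $M(\tau,x,x')$ that of $e^{-\tau H}$. Given a function $g$ of time, set
\[
K(z,z')=\one_{t>t'}\,g(t-t')\,M(\gamma(t-t'),x,x')\,.
\]
The main case is $g=1$; the choice $g(t)=e^{\gamma bt}$ shifts $\mfC_\eps$ by $b$. Let $\chi$ be smooth, even, non-increasing on $\R_+$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
\[
K_\mu=\chi\Big(\frac{t-t'}{\mu^2}\Big)\chi\Big(\frac{|x-x'|^2}{\mu^2}\Big)K\,,\qquad\dot K_\mu=\partial_\mu K_\mu\,,\qquad K_\mu^\sharp=\chi\Big(\frac{t-t'}{\mu^2}\Big)K-K_\mu\,,
\]
and define $G_\mu,\dot G_\mu$ likewise. Thus $K_\mu$ contains the scales \emph{below} $\mu$.

\medskip\noindent\textit{Function spaces.} For $s>0$, the norm of $f$ in $\B^{-s}_{p,q}$ is that of $\mu^s\|e^{-\mu^2H}f\|_{L^p}$ in $L^q((0,1],d\mu/\mu)$. Using $(1+\mu^2H)^{-\lceil s\rceil}$ in place of the semigroup, as in \cite{MM26}, gives an equivalent norm. Since $\|e^{-\mu^2H}\|_{L^\infty\to L^p}\lesssim\mu^{-d/p}$, we have
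\begin{equation}\label{eq:emb}
\B^{-s}_{\infty,\infty}\subset\B^{-s-d/p}_{p,\infty}\,.
\end{equation}

\section{The flow approach}\label{sec:flow}

\begin{definition}\label{def:data}
Data $(\Xi,v,g)$ are \emph{admissible up to scale} $\ell\in(0,1]$ if the following hold.
\begin{enumerate}
\item[(D1)] $\Xi$ is a centred circular Gaussian noise, white in time and stationary in space, with an even spectral density $S(\zeta)\lesssim\langle\zeta\rangle^{2+2\alpha-d}$.
\item[(D2)] There is a probability measure $\mfm$ on $\R^d$ such that, for $\mu\le\ell$ and $\varphi$ supported in the unit ball,
\[
\Big|\int v(x+\mu y)\varphi(y)\,dy\Big|\lesssim\|\varphi\|_{C^3}\,\mu^{-\varsigma}\langle\mu x\rangle^2\,\mfm(B(x,2\mu))^{1/p}\,.
\]
For $p=\infty$, all factors involving $\mfm$ are to be omitted.
\item[(D3)] $g(0)=1$, and $|g^{(i)}|\lesssim_i\ell^{-2i}$ on $[-2\ell^2,2\ell^2]$ for all $i\ge0$.
\end{enumerate}
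\end{definition}

We also assume, only qualitatively, that $S$ decreases rapidly and that $v$ is continuous with polynomial growth. Our bounds depend on the data only through the constants in (D1)--(D3), and not on $\ell$ or $\mfm$.

Let $I=[0,1]$. For constants $c_n$ to be chosen, set
\[
f_0=\one_I(t)\,\Xi+\delta_0\otimes v\,,\qquad V(u)=\gamma\Big(-\lambda|u|^2+\one_I(t)\sum_{n\ge1}\lambda^nc_n\Big)u\,.
\]
With $\mfC_\eps=\sum\lambda^nc_n$, the mild form of \eqref{eq:GL} is $u=K(f_0+V(u))$. The \emph{effective force} is the unique formal power series in $\lambda$ that solves
\begin{equation}\label{eq:F}
F_\mu[\phi]=f_0+V\big(\phi+K_\mu F_\mu[\phi]\big)\,.
\end{equation}
Differentiating in $\mu$ and in $\phi$ shows that $\partial_\mu F_\mu$ and $F_\mu'[\phi]\dot K_\mu F_\mu$ both solve $h=V'(\phi+K_\mu F_\mu)(\dot K_\mu F_\mu+K_\mu h)$. This equation determines $h$ order by order, so the two are equal.

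Write $K=G+(K-G)$. Let $F^a_\mu$ be the part of the coefficient of $\lambda^n$ that has degree $m$ in $\phi$, $j$ in $v$ and $k$ in $K-G$, viewed as a symmetric $m$-linear map. With $\dot K^0_\mu=\dot G_\mu$ and $\dot K_\mu^1=\dot K_\mu-\dot G_\mu$, we have obtained the flow equation
\begin{equation}\label{eq:flow}
\partial_\mu F^a_\mu=\operatorname{Sym}\sum_{e\in\{0,1\}}\ \sum_{a=a'+a''+(0,-1,0,e)}m'\,F_\mu^{a'}\big(\,\cdot\,,\dot K^e_\mu F^{a''}_\mu(\cdot)\big)\,,
\end{equation}
where $\operatorname{Sym}$ averages over permutations of the legs. In each term,
\[
|a|=|a'|+|a''|\,,\qquad\deg a=\deg a'+\deg a''+2+2e\,.
\]

We use two more consequences of \eqref{eq:F}. The first is \emph{locality}: $F^a_\mu(\phi)(z)$ depends only on $\phi$ and $f_0$ in $B(z,C_a\mu)$. The second is that $F^a_\mu=F_0^a+\int_0^\mu\partial_\nu F^a_\nu\,d\nu$. After testing, this integral converges absolutely in every $L^P(\Omega)$, because $\int_0^\mu|\dot K_\nu|\,d\nu\le|K|$ and, by the qualitative assumptions, $\dot K_\nu(\one_I\Xi)$ has bounded variance; the same holds for $G$. For $n\ge1$, the only non-zero $F^a_0$ are the cubic term, $a=(1,3,0,0)$, and the counterterms $\gamma c_n\one_I\phi$, $a=(n,1,0,0)$.

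The next statement is proved in Section \ref{sec:proba}. The sharp time cutoff in it will let us evaluate the solution at fixed times.

\begin{proposition}\label{prop:stoch}
There are constants $c_n$, which are homogeneous polynomials of degree $n$ in $S$ and vanish for $n>1/(1-\alpha)$, and there are $\kappa>0$, $r$ and $L$, such that the following holds. For $n\le n_0$, $P<\infty$, $\mu\le\ell$, every test of scale $\mu$ at $z$ and every bounded time interval $J$,
\begin{equation}\label{eq:stoch}
\|F^a_\mu(\one_J\psi;\phi)\|_{L^P}+\mu\|(\partial_\mu F^a_\mu)(\one_J\psi;\phi)\|_{L^P}\lesssim\mu^{\deg a}\big(|J|/\mu^2\big)^\kappa\,W^a_\mu(x)\,,
\end{equation}
where
\[
W_\mu^a(x)=\big(|x|^2+\ell^{-2}\big)^k\Big(\langle\mu x\rangle^2\,\mfm(B(x,L\mu))^{1/p}\Big)^j\,.
\]
For $a=(0,0,1,0)$ we require $|J|\ge\mu^2$.
\end{proposition}

For the pathwise bounds, increase $r$ by $d+2$, let $N=10n_0+3$, and set
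\[
|f|_\mu=\sup\ \langle\mu x\rangle^{-N}|f(\one_{t\le t_0}\psi)|\,,
\]
the supremum running over $t_0$, $z$ and the tests $\psi$ of scale $\mu$ at $z$. By \eqref{eq:split} and Lemma \ref{lem:kernel},
\begin{equation}\label{eq:smooth}
|f|_\mu\lesssim|f|_\nu\quad(\nu\le\mu)\,,\qquad\mu\|\dot K_\mu f\|_\mu+\|K^\sharp_\mu f\|_\mu\lesssim\mu^2|f|_\mu\,.
\end{equation}
There is no weight on the left of the second bound, because the Mehler kernel absorbs it. Define $F^{n,m}_\mu=\sum_{j,k}F_\mu^{(n,m,j,k)}$ and
\[
e_{n,m}=\delta n+\omega m-2-\omega\,,\qquad Z_{n,m}=\sup_{\mu\le\ell}\ \sup_{\|\phi_i\|_\mu\le1}\mu^{-e_{n,m}}|F^{n,m}_\mu(\phi)|_\mu\,,\qquad Z=1+\max_{n\le n_0,\,m}Z_{n,m}\,.
\]

\begin{proposition}\label{prop:path}
We have $\E Z\lesssim1$, and $Z_{n,m}\le(CZ)^{3n+1}$ for all $n$ and $m$.
\end{proposition}

\begin{proof}
Let $n\le n_0$, $\mu\in2^{-\mathbb N}\ell$ and $z\in\mathbb L_\mu$. Let $A_{\mu,z}$ be the supremum of $|F^{n,m}_{\mu'}(\one_{t\le t_0}\psi;\phi)|$ over $\mu'\in[\mu/2,\mu]$, over $t_0$, and over tests of scale $\mu'$ at points of the cell of $z$. These suprema can be brought inside the norm in \eqref{eq:stoch}. For the tests, expand $\psi$ and, by locality, the $\phi_i$ in Fourier series on a box of size $O(\mu)$; this uses the $d+2$ extra derivatives. For $\mu'$, integrate $\partial_\mu F$. For $t_0$, use Kolmogorov's criterion with $\kappa P>1$. The term $\delta_0\otimes v$ is bounded directly by (D2).

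If $m=2n+1$, then $F^{n,m}$ is deterministic and we get $Z_{n,m}\lesssim1$. Otherwise we get, with $\kappa'=\omega-\alpha\vee\varsigma>0$,
\[
\|A_{\mu,z}\|_{L^P}\lesssim\mu^{e_{n,m}+\kappa'}\langle\mu x\rangle^{N-1}\,.
\]
In this case every term contains $f_0$ or a counterterm, so $A_{\mu,z}=0$ unless $|t|\lesssim1$. Hence, for large $P$,
\[
\E Z_{n,m}^P\lesssim\sum_\mu\sum_{z\in\mathbb L_\mu,\,|t|\lesssim1}\mu^{\kappa'P}\langle\mu x\rangle^{-P}\lesssim\sum_\mu\mu^{\kappa'P-2-2d}\lesssim1\,.
\]

For $n>n_0$ we have $F_0^{n,m}=0$ and $e_{n,m}\gtrsim m+1\ge m'$. Sum \eqref{eq:flow} over $j,k$, integrate from $0$ and apply \eqref{eq:smooth}. This gives $Z_{n,m}\le C\sum Z_{n',m'}Z_{n'',m''}$, with $C$ independent of $n$ and $m$. Since $3n+1-m$ is additive, the sums $\Sigma_i=\sum_{3n+1-m\le i}Z_{n,m}y^{3n+1-m}$ satisfy
\[
\Sigma_i\le CZy+C\Sigma_{i-1}^2\qquad(0<y\le1)\,.
\]
For $y=1/(4C^2Z)$, induction gives $\Sigma_i\le1/(2C)$ for all $i$, which proves the claim.
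\end{proof}

\section{The harmonic oscillator problem}\label{sec:OH}

Let $\sum\lambda^nu^{(n)}$ be the formal solution of $u=K(f_0+V(u))$ on $[0,\ell^2]$.

\begin{proposition}\label{prop:series}
With $R=CZ^8$, we have for $\eta\le\mu\le\ell$, $t\le\mu^2$ and $n\ge1$
\begin{equation}\label{eq:series}
\|e^{-\eta^2H}u^{(0)}(t)\|_\infty\lesssim Z\eta^{-\omega}\,,\qquad\|e^{-\eta^2H}u^{(n)}(t)\|_\infty\le R^n\mu^{\delta n-\omega}(\mu/\eta)^\theta\,.
\end{equation}
In particular $\|u^{(n)}(t)\|_{\B^{-\theta}_{\infty,\infty}}\le R^n\mu^{\delta n-\omega}$.
\end{proposition}

\begin{proof}
Fix $\mu$, put $\bar K=K_\mu+K^\sharp_\mu$, and let $f=\sum\lambda^nf_n$ solve $f=f_0+V(\bar Kf)$. By causality, $u=\bar Kf$ for $t\le\mu^2$. For $\nu\le\mu$ set
\[
u_\nu=(\bar K-K_\nu)f=K^\sharp_\mu f+\int_\nu^\mu\dot K_\eta f\,d\eta\,.
\]
Then $f=f_0+V(u_\nu+K_\nu f)$, so $f=F_\nu[u_\nu]$ by uniqueness in \eqref{eq:F}. Let $h_0=Z$ and, for $n\geq1$, let $h_n$ be the best constant in
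\begin{equation}\label{eq:hn}
|f_n|_\nu\le h_n\,\mu^{\delta(n-1)}\nu^{\delta-2-\omega}\qquad(\nu\le\mu)\,.
\end{equation}
For all $n\ge0$ we then have $|f_n|_\nu\le h_n\mu^{\delta n}\nu^{-2-\omega}$, so \eqref{eq:smooth} gives $\|u_\nu^{(n)}\|_\nu\le Ch_n\mu^{\delta n}\nu^{-\omega}$. Inserting this into $f=F_\nu[u_\nu]$ yields
\[
h_n\le\sum_{n'\ge1}\ \sum_{m\le2n'+1}Z_{n',m}\sum_{n_1+\dots+n_m=n-n'}\ \prod_{i=1}^mCh_{n_i}\,.
\]
By Proposition \ref{prop:path}, the sums $\Sigma_i=\sum_{n\le i}h_ny^n$ satisfy
\[
\Sigma_i\le Z+\sum_{n\ge1}y^n(CZ)^{3n+1}(1+C\Sigma_{i-1})^{2n+1}\,.
\]
They stay below $2Z$ when $y$ is a small multiple of $Z^{-7}$. Hence $h_n\le(CZ^8)^n$ for $n\ge1$.

Finally, $e^{-\eta^2H}u^{(n)}(t,x)$ is the pairing of $f_n$ with
\[
z'\mapsto\one_{t'\le t}\,\chi\big((t-t')/\mu^2\big)\,g(t-t')\,M\big(\eta^2+\gamma(t-t'),x,x'\big)\,.
\]
Split this function smoothly into pieces on which $\eta^2+|t-t'|\asymp\nu^2$, with $\nu\in2^{-\mathbb N}\mu$ and $\nu\ge\eta$. By Lemma \ref{lem:kernel}, each piece contributes $O(\nu^2|f_n|_\nu)$. Summing over $\nu$ with \eqref{eq:hn} gives \eqref{eq:series}, because $\omega-\delta=3\omega-2<\theta$. The last claim follows since $e^{-\tau H}$ contracts $L^\infty$ for $\tau>0$.
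\end{proof}

Now take the data $\mathcal D_\eps=(\sqrt{2\Re\gamma}\,\xi_\eps,u_0^\eps,e^{\gamma bt})$ with $|b|\ell^2\lesssim1$. They are admissible by Lemma \ref{lem:data}. For fixed $\eps$, that lemma and the condition $3\sigma<2$ also let us solve \eqref{eq:GL} by Picard iteration in the norm $\sup_tt^{\sigma/2}\|u(t)\|_\infty$. This classical solution is unique, and it continues as long as it stays bounded.

\begin{lemma}\label{lem:sum}
If $\mu\le\ell$ and $|\lambda|R\mu^\delta\le\frac12$, then the classical solution with constant $\mfC_\eps+b$ exists on $[0,\mu^2]$ and equals $\sum\lambda^nu^{(n)}$.
\end{lemma}

\begin{proof}
Constants here may depend on $\eps$ and on the realisation. Consider all couplings $\lambda'\in[-|\lambda|,|\lambda|]$, each with its own counterterm. The solutions exist on a common interval $[0,t_0]$. Suppose that they all exist on $[0,t_1]$, where $t_0\le t_1\le\mu^2$. The linearised equation is of Volterra type, so the implicit function theorem shows that they are real analytic in $\lambda'$. They therefore equal their convergent Taylor series. In particular they are bounded in $\B^{-\omega}_{\infty,\infty}$, uniformly in $\lambda'$ and $t_1$.

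Let $A=1+\sup_{[t_0/2,t_1]}\|u(t)\|_\infty$. Duhamel's formula on $[t-h,t]$, for $t\ge t_0$ and $h\le t_0/2$, gives $A\le C(h^{-\omega/2}+hA^3)$. Taking for $h$ a small multiple of $A^{-2}$ gives $A\le C'A^\omega$. As $\omega<1$, the solutions are bounded uniformly in $\lambda'$ and $t_1$. So they continue up to time $\mu^2$.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $\mathcal D(s)$, $s\in[0,1]$, be uniformly admissible data that are affine in $s$, and let $Z^*=\sup_sZ(s)$. Then $\E Z^*\lesssim1$ and $|Z(s)-Z(0)|\lesssim sZ^*$. Moreover $u^{(n)}(s)-u^{(n)}(0)$ satisfies \eqref{eq:series} with $Z^*$ in place of $Z$ and an extra factor $Cs(n+1)^2$.
\end{lemma}

\begin{proof}
The objects $F^{n,m}$ and $u^{(n)}$, counterterms included, are polynomials in $s$ of degree at most $5n+2$. By Lagrange interpolation, $Z^*$ is bounded by a constant times the sum of finitely many $Z(s_i)$. The other claims follow from Markov's inequality, $\sup_{[0,1]}\|Q'\|\le2(\deg Q)^2\sup_{[0,1]}\|Q\|$, which holds by duality for polynomials $Q$ with values in any normed space.
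\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 1 and sufficiency in part 2]
Let $b_\eps$ converge and take $\ell=1$. For $\eps'\le\eps$, set $h=\eps^\kappa+|b_\eps-b_{\eps'}|$ with $\kappa$ small. By Lemma \ref{lem:data}, the data
\[
\mathcal D(s)=\mathcal D_\eps+\frac sh\,(\mathcal D_{\eps'}-\mathcal D_\eps)\,,\qquad s\in[0,1]\,,
\]
are uniformly admissible, even if $\mathcal D_{\eps'}$ uses another mollifier. Apply Lemma \ref{lem:stab} at $s=h$. It shows that $R_\eps$ converges in probability to some $R_0$. It also shows that $u_\eps^{(0)}$ converges in $C_1\B^{-\omega}_{\infty,\infty}$, and each $u^{(n)}_\eps$ with $n\ge1$ in $C_1\B^{-\theta}_{\infty,\infty}$. None of the limits depends on $\rho$.

Let $T=\mu^2$, with $\mu\le1$ and $|\lambda|(R_0+1)\mu^\delta\le\frac12$. The event $R_\eps\le R_0+1$ has probability tending to one. On it, Lemma \ref{lem:sum} applies, and for $n\ge1$ the $n$-th term of the series has norm at most $2^{-n}\mu^{-\omega}$ in $C_T\B^{-\theta}_{\infty,\infty}$. So $u^\gamma_\eps-u_\eps^{(0)}$ converges in probability in that space. Next,
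\[
u^{(0)}_\eps(t)-U_\eps(t)=\gamma b_\eps\int_0^te^{-\gamma(t-t')H}u_\eps^{(0)}(t')\,dt'
\]
converges in $C_1L^\infty$. Finally, $U_\eps$ converges in $C_1\B^{-\omega}_{\infty,\infty}$ for every $\omega>\omega_0$, by the case $n=0$ with $b=0$.
\end{proof}

\section{Extension to complex times and scaling in $\gamma$}\label{sec:complex}

Let $\gamma=|\gamma|e^{i\vartheta}$. The function $u_\eps^\gamma(t/|\gamma|,x)$ solves \eqref{eq:GL} with parameter $e^{i\vartheta}$, the same constant, and the noise $|\gamma|^{-1/2}\xi(t/|\gamma|,x)$, which has the law of $\xi$. We therefore use for $\gamma$ the constant $\mfC_\eps^\vartheta$ built for $e^{i\vartheta}$. This removes the assumption $|\gamma|=1$.

Following \cite{MM26}, extend the noise by $\xi(e^{i\vartheta}t,x)=\cos\vartheta\,\xi(t\cos\vartheta,x)$ and extend $u^1_\eps$ ray by ray. That is, define $w(t)=u_\eps^1(e^{i\vartheta}t)$ as the solution of
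\[
\partial_tw+e^{i\vartheta}Hw=-e^{i\vartheta}\big(\lambda|w|^2-\mfC_\eps^\vartheta\big)w+\sqrt2\,e^{i\vartheta}\xi_\eps(e^{i\vartheta}t,\cdot)\,,\qquad w(0)=u_0^\eps\,.
\]
The only change from \cite{MM26} is that each ray has its own constant, which Proposition \ref{prop:gamma} makes unavoidable. No holomorphy is claimed.

The forcing equals $\sqrt{2\cos\vartheta}\,\xi'_\eps$, where $\xi'(t,x)=e^{i\vartheta}\sqrt{\cos\vartheta}\,\xi(t\cos\vartheta,x)$ has the law of $\xi$. So this is \eqref{eq:GL} with parameter $e^{i\vartheta}$, and part 1 defines the limit $u^1(e^{i\vartheta}t)$. The processes $u^1(e^{i\vartheta}t)$ and $u^\gamma(t/|\gamma|)$, together with their random times, are the same function of two noises with the same law. This proves part 4 of Theorem \ref{thm:main}.

\section{Averaging and renormalisation constants}\label{sec:proba}

\subsection{The averaging lemma}

The random variables below are integrals of polynomials in $\Xi$. For such a $Y$, let $DY$ be the random function defined by $\frac d{ds}Y(\Xi+sh)|_{s=0}=\int DY\,h$ for smooth $h$. It represents the Malliavin derivative. The Gaussian Poincar\'e inequality \cite[Proposition 3.1]{NPR09} states that, for even $P$,
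\begin{equation}\label{eq:poinc}
\|Y-\E Y\|_{L^P}\le C_P\big\|\,\|DY\|_{\mathfrak H}\big\|_{L^P}\,,\qquad\text{where }\|f\|^2_{\mathfrak H}=\E|\Xi(f)|^2\,.
\end{equation}
We replace $\|\cdot\|_{\mathfrak H}$ by a larger norm that adds well over boxes. Let $\bar p=d/(d-2\alpha)$, which lies in $(1,2)$ because $\alpha<d/4$, and set
\[
\|f\|_E^2=\int_\R\Big(\iint\frac{|f(t,x)-f(t,y)|^{\bar p}}{|x-y|^{d+(1-\alpha)\bar p}}\,dx\,dy\Big)^{2/\bar p}dt\,.
\]
If the support of $f$ has diameter $O(1)$, this controls the norm of $f$ in $L^2_tW^{1-\alpha,\bar p}_x$. The Sobolev embedding $W^{1-\alpha,\bar p}\subset H^{1+\alpha-d/2}$ and (D1) then give $\|f\|_{\mathfrak H}\lesssim\|f\|_E$. Define
\[
\|Y\|^*_P=\|Y\|_{L^P}+\big\|\,\|DY\|_E\big\|_{L^P}\,.
\]
By the Leibniz rule and H\"older's inequality, $\|YY'\|^*_P\lesssim\|Y\|^*_{2P}\|Y'\|^*_{2P}$.

\begin{lemma}\label{lem:av}
Let $\nu\le\mu\le1$ and $Y=(\nu/\mu)^{d+2}\sum_wY_w$, where $w\in\mathbb L_\nu\cap B(z,C\mu)$ and $DY_w$ is supported in $B(w,C\nu)$. Then
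\[
\|Y-\E Y\|^*_P\lesssim(\nu/\mu)^{1+2\alpha}\max_w\|Y_w\|_P^*\,.
\]
If the points $w$ have only $O(1)$ different time coordinates, the exponent improves to $2+2\alpha$.
\end{lemma}

\begin{proof}
By \eqref{eq:poinc} it suffices to bound $DY$. For given $(t,x,y)$, only $O(1)$ of the differences $DY_w(t,x)-DY_w(t,y)$ are non-zero. Together with Minkowski's inequality in time, this gives
\[
\Big\|\sum_wDY_w\Big\|_E\lesssim\Big(\sum_{t_w}\Big(\sum_{x_w}\|DY_w\|_E^{\bar p}\Big)^{2/\bar p}\Big)^{1/2}\,,\qquad w=(t_w,x_w)\,.
\]
Take the $L^P$ norm and move it inside the sums, which is allowed since $P\ge2\ge\bar p$. The sum over $x_w$ contributes $(\mu/\nu)^{d/\bar p}=(\mu/\nu)^{d-2\alpha}$. The sum over $t_w$ contributes $\mu/\nu$ in general, and $O(1)$ in the second case.
\end{proof}

\subsection{Proof of Proposition \ref{prop:stoch}}

We prove \eqref{eq:stoch} with $\|\cdot\|^*_P$ in place of $\|\cdot\|_{L^P}$, by induction on $|a|$. The induction covers all even $P$ and all admissible data at once, and both $I=[0,1]$ and $I=\R$. It has finitely many steps, and $r$ and $L$ may increase at each.

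For $n=0$ there are two indices. The bound on $\delta_0\otimes v$ is (D2). The bound on $\one_I\Xi$ follows from the scaling estimate $\|\one_{I\cap J}\psi\|_E\lesssim\mu^{-2-\alpha}(1\wedge|J|/\mu^2)^{1/2}$. The cubic term $a=(1,3,0,0)$ is deterministic, does not depend on $\mu$, and clearly satisfies the bound. Let $a$ be any other index.

\medskip\noindent\textit{Step 1: one scale.} We claim that, for tests of scale $\nu$ at $z$,
\begin{equation}\label{eq:one}
\|(\partial_\nu F^a_\nu)(\one_J\psi;\phi)\|_P^*\lesssim\nu^{\deg a-1}\big(|J|/\nu^2\big)^\kappa\,W_\nu^a(x)\,.
\end{equation}
By locality, the kernel $\dot K^e_\nu(z_1,z_2)$ in \eqref{eq:flow} may be cut off smoothly to $B(z,C\nu)^2$. By Lemma \ref{lem:kernel} and a Fourier expansion on a slightly larger box, it then equals
\[
\nu^{1+2e}\big(|x|^2+\ell^{-2}\big)^e\sum_iA_i\,\phi'_i(z_1)\psi'_i(z_2)\,,\qquad A_i\ge0\,,\quad\sum_iA_i\lesssim1\,,
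\]
where the $(\psi_i',\phi_i')$ are tests of scale $\nu$ near $z$. After taking real and imaginary parts, each term of \eqref{eq:flow} becomes a sum of products $F^{a'}_\nu(\one_J\psi;\dots)\,F^{a''}_\nu(\psi'_i;\dots)$. The product inequality for $\|\cdot\|^*_P$ and the induction hypothesis give \eqref{eq:one}.

\medskip\noindent\textit{Step 2: two scales.} Now take a test of scale $\mu$ at $z$, and let $\Theta$ be the right-hand side of \eqref{eq:stoch}. By \eqref{eq:split},
\[
F^a_\mu(\one_J\psi;\phi)=F_0^a(\one_J\psi;\phi)+\int_0^\mu Y_\nu\,d\nu\,,\qquad Y_\nu=(\nu/\mu)^{d+2}\sum_wY_{\nu,w}\,,
\]
with $Y_{\nu,w}=(\partial_\nu F^a_\nu)(\one_J\psi_w;\phi)$. Say that a quantity has \emph{gain} $\mathsf g$ if its norm is
\[
\lesssim\nu^{-1}(\nu/\mu)^{\deg a+\mathsf g-2\kappa}\,\Theta\,.
\]
If $\deg a+\mathsf g>0$ and $\kappa$ is small, its integral over $(0,\mu)$ is $O(\Theta)$, as required. By Step 1, each $Y_{\nu,w}$ has gain $0$. If $j\ge1$, then by locality only boxes with $|t_w|\lesssim\nu^2$ contribute.

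\medskip\noindent\textit{Step 3: fluctuations.} Apply Lemma \ref{lem:av} to $Y_\nu-\E Y_\nu$. If $j=0$, the gain is $1+2\alpha$, and $\deg a\ge-3\alpha$ by \eqref{eq:three}. If $j\ge1$, the gain is $2+2\alpha$. In that case either $F^a$ is deterministic, or some slot has weight $\alpha$ and $\deg a>-2-\alpha$. So the gain always suffices.

\medskip\noindent\textit{Step 4: expectations.} By the symmetry $\Xi\to-\Xi$, the expectation vanishes unless $m+j$ is odd. There are five cases.

\smallskip
(a) \emph{$j=0$ and $\deg a>0$.} Gain $0$ suffices. If $a=(n,1,0,0)$, we set $c_n=0$. This case contains all remaining indices with $j=0$ and $m\ge3$, for which $\deg a\ge2k+2(n-1)(1-\alpha)$. It also contains those with $m=1$ and $k\ge1$, for which $\deg a\ge2-2\alpha$.

\smallskip
(b) \emph{$a=(n,1,0,0)$ and $\deg a<0$}, that is, $n<1/(1-\alpha)$. The degree cannot vanish, as $\alpha$ is irrational. Take first $I=\R$. The operator $\phi\mapsto\E\,\partial_\nu F^a_\nu(\phi)$ involves only $c_1,\dots,c_{n-1}$. It commutes with translations, with $x\mapsto-x$, and with multiplication by a phase. So it acts on affine functions of $x$ as multiplication by some $s_\nu\in\C$. It does not involve $v$ or $g$, so Step 1 applies with $\ell=1$ and gives $|s_\nu|\lesssim\nu^{\deg a-1}$. We define
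\begin{equation}\label{eq:cn}
\gamma c_n=-\int_0^1s_\nu\,d\nu\,.
\end{equation}
By Wick's formula, this is a homogeneous polynomial of degree $n$ in $S$.

For either choice of $I$, compare $\E Y_{\nu,w}$ with $s_\nu\int\one_{I\cap J}\psi_w\phi$. If $t_w$ is farther than $C\nu^2$ from $I$, both vanish. If $t_w\in I$ is farther than $C\nu^2$ from $\partial I$, we may replace $I$ by $\R$. Near $w$, the function $\phi$ is an affine function of $x$ plus $O((\nu/\mu)^2)$ times a test of scale $\nu$. The affine part cancels, so the difference has gain $2$. The remaining boxes have gain $0$ and make up a fraction $O((\nu/\mu)^2)$ of the total. Thus $\E Y_\nu-s_\nu\int\one_{I\cap J}\psi\phi$ has gain $2$, which suffices since $\deg a\ge-2\alpha$. By \eqref{eq:cn},
\[
\E F^a_\mu(\one_J\psi;\phi)=-\int_\mu^1s_\nu\,d\nu\int\one_{I\cap J}\psi\phi+O(\Theta)=O(\Theta)\,.
\]

\smallskip
(c) \emph{$j\ge1$ and $m+k\ge1$.} The restriction $|t_w|\lesssim\nu^2$ gives gain $2$, and $\deg a>-2$ by \eqref{eq:three}.

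\smallskip
(d) \emph{$j\ge3$ and $m=k=0$.} The balls $B(x_w,L\nu)$ have bounded overlap. Hence the average of $\mfm(B(x_w,L\nu))^{j/p}$ over $x_w$ is $\lesssim(\nu/\mu)^{d\wedge(3d/p)}\mfm(B(x,C\mu))^{j/p}$. The gain is therefore $2+d\wedge(3d/p)$. This exceeds $3\varsigma$ by our choice of $\varsigma$, and $\deg a\ge-3\varsigma$.

\smallskip
(e) \emph{$j=1$ and $m=k=0$.} By locality we may cut $v$ off smoothly to $B(x,C\mu)$. Let $v'=(1-\mu^2\Delta)^{-1}v$. The operator $(1-\Delta)^{-1}$ maps $C^{-\varsigma}$ to $L^\infty$, so (D2) and scaling give $\|v'\|_\infty\lesssim\mu^{-\varsigma}W^a_\mu(x)$. The linear map $v\mapsto\E\,\partial_\nu F_\nu^a$ commutes with spatial translations. Therefore $\E Y_\nu$ is unchanged if we replace $(v,\psi)$ by $(v',(1-\mu^2\Delta)\psi)$.

A function bounded by $\nu^{-\varsigma}$ and supported in a ball of radius $C\nu$ satisfies (D2) with $\ell=\nu$, with $\mfm$ uniform on a slightly larger ball. Applying Step 1 box by box to cutoffs of $v'$ thus gains a factor $(\nu/\mu)^\varsigma$. The total gain is $2+\varsigma$, and $\deg a\ge-2\alpha-\varsigma$.

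\smallskip
This closes the induction.\qed

\subsection{The renormalisation constants}

From now on $\Xi=\sqrt{2\Re\gamma}\,\xi_\eps$. The $c_n$ depend on $\alpha$ only through their number, which is $\lfloor1/(3-\beta)\rfloor$ for $\alpha$ close to $\beta-2$.

\begin{lemma}\label{lem:size}
We have $|\mfC_\eps|\lesssim\eps^{-2\alpha}$. If \eqref{eq:lower} holds and $\lambda\ne0$, then $|\mfC_\eps|\gtrsim\eps^{-2(\beta-2)}$ for small $\eps$. If $\Cov$ is a Schwartz function, then $\mfC_\eps$ is bounded.
\end{lemma}

\begin{proof}
Condition \eqref{eq:cn} says that $\E F_1^{(n,1,0,0)}(1)=0$ when $I=\R$. Let $X=G_1\Xi$ and $Q(z)=\E X(z)\overline{X(0)}$. Then $c_1=2Q(0)$. For $0\le t\le\frac12$ and $|\zeta|\ge1$, the spatial Fourier transform of $Q$ is
\begin{equation}\label{eq:Q}
\hat Q(t,\zeta)=\big(e^{-\gamma t|\zeta|^2}|\zeta|^{-2}+O(|\zeta|^{-\infty})\big)\,\widehat{\Cov}(\zeta)\,|\hat\rho(\eps\zeta)|^2\,.
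\end{equation}
So all three claims hold for $c_1$.

For $2\le n<1/(1-\alpha)$, take an irrational $\alpha'$ slightly below $1-1/n$. The noise $\eps^{\alpha-\alpha'}\Xi$ satisfies (D1) with exponent $\alpha'$. For this exponent, $c_1,\dots,c_{n-1}$ are still given by \eqref{eq:cn}, while $(n,1,0,0)$ has positive degree. Step 1 and homogeneity then give $|c_n|\le\int_0^1|s_\nu|\,d\nu\lesssim\eps^{-2n(\alpha-\alpha')}$. The number $2n(\alpha-\alpha')$ is as close as we like to $2(\beta-2)-2(n-1)(3-\beta)$, so $c_n=o(\eps^{-2(\beta-2)})$. If $\Cov$ is a Schwartz function, the factor $\eps^{\alpha-\alpha'}$ is not needed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gamma}]
By \eqref{eq:Q}, the real number $c_1$ is independent of $\gamma$ up to a convergent term. This settles the case $\beta<5/2$. Let now $\beta=5/2$, $d\ge3$ and $\widehat{\Cov}=\langle\zeta\rangle^{3-d}$, so that $\mfC_\eps=\lambda c_1+\lambda^2c_2$. Expanding \eqref{eq:F} to second order and using Wick's formula gives
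\[
c_2=-\int\big(4\gamma\,G_1|Q|^2+2\bar\gamma\,\overline{G_1}\,Q^2\big)\,dz\,,
\]
which is real if $\gamma=1$.

Restrict the integral to $t\le\frac12$, replace $G_1$ by $G$, and replace $\hat Q$ by $e^{-\gamma t|\zeta|^2}|\zeta|^{1-d}|\hat\rho(\eps\zeta)|^2$. By \eqref{eq:Q}, this changes $Q=O(t^{-1/2})$ by a bounded function that converges as $\eps\to0$. So it changes $c_2$ by a convergent term. By scaling, what remains is $-\int_0^{\eps^{-2}/2}h(t)\,dt$, where $h$ is bounded and $h(t)=A/t+O(t^{-2})$. Thus $c_2+A\log\eps^{-2}$ converges. Plancherel's formula and polar coordinates give
\begin{equation}\label{eq:A}
A=C_d\int\frac{\gamma q_2(q_1+q_3)+\bar\gamma q_1q_3}{\gamma(e_1+e_3)+\bar\gamma e_2}\,,\qquad e_i=|\zeta_i|^2\,,\quad q_i=|\zeta_i|^{1-d}\,,\quad C_d>0\,.
\end{equation}
The integral is over the sphere $\zeta_1+\zeta_2+\zeta_3=0$, $e_1+e_2+e_3=1$, and converges absolutely. For $d=3$ the integrand is $q_1q_2q_3$, which does not depend on $\gamma$.

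For $d\ge4$, write $\gamma=e^{i\vartheta}$, $y_i=|\zeta_i|^{d-3}$ and $N_i=1-4e_i(1-e_i)\sin^2\vartheta>0$. The imaginary part of the integrand is
\[
\sin(2\vartheta)\,q_1q_2q_3\,e_2\big[e_1(y_1-y_2)+e_3(y_3-y_2)\big]/N_2\,.
\]
The two terms have equal integrals. Symmetrise the first under $1\leftrightarrow2$, using $N_1-N_2=-4(e_1-e_2)e_3\sin^2\vartheta$. This gives
\[
\Im A=-4C_d\sin(2\vartheta)\sin^2\vartheta\int\frac{(y_1-y_2)(e_1-e_2)}{y_1y_2y_3\,N_1N_2}\,.
\]
The last integrand is positive almost everywhere, so $\Im A\ne0$ for $0<|\vartheta|<\pi/2$.
\end{proof}

The argument for independence of $\gamma$ in \cite{MM26} rescales real time variables by $\gamma$ and by $\bar\gamma$. Both factors occur in the denominator of \eqref{eq:A}, and no single rescaling removes them.

\appendix

\section{Estimates on the kernels and on the data}

\begin{lemma}\label{lem:kernel}
Let $\mu\le\ell$, and let $\mathsf D$ be any product of the operators $\mu^2\partial_t$ and $\mu\nabla$, acting on either variable. For every $N'$,
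\begin{gather*}
\mu|\mathsf D\dot K_\mu|+|\mathsf DK^\sharp_\mu|\lesssim\mu^{-d}\langle\mu x\rangle^{-N'}\langle(x-x')/\mu\rangle^{-N'}\,,\\
|\mathsf D\dot K^e_\mu|\lesssim\mu^{2e-d-1}\big(|x|^2+\ell^{-2}\big)^e\qquad(e=0,1)\,.
\end{gather*}
The first bound also holds for $\mathsf DM(\eta^2+\gamma(t-t'),x,x')$ where $t-t'\ge-\eta^2/2$ and $\eta^2+|t-t'|\asymp\mu^2$.
\end{lemma}

\begin{proof}
Mehler's formula reads
\[
M(\tau,x,x')=(2\pi\sinh2\tau)^{-d/2}\exp\big(-\tfrac14|x-x'|^2\coth\tau-\tfrac14|x+x'|^2\tanh\tau\big)\,.
\]
For bounded $\tau$ in a closed subsector of the right half-plane, $\Re\tanh\tau\gtrsim|\tau|$ and $\Re\coth\tau\gtrsim1/|\tau|$. This gives the last claim.

Put $t-t'=\mu^2s$, $x-x'=\mu y$ and $B=\mu^2|x+x'|^2$. Then $\mu^d\one_{s>0}M(\gamma\mu^2s,x,x')=\Phi(\mu^2,B;s,y)$, where $\Phi$ is smooth down to $\mu=0$ and $\Phi(0,0;\cdot)=G$. The kernels in question are supported where $s\le2$ and $s\vee|y|\ge1$. There $|y|^2/s+Bs\gtrsim|y|^2/s+\sqrt B-1$, so all derivatives of $\Phi$ are bounded and decrease rapidly in $y$ and $B$. This proves the first bound, and the second for $e=0$.

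For $e=1$, note that $\Phi(\mu^2,B;\cdot)-\Phi(0,0;\cdot)$ is $O(\mu^2+B)$, together with its derivatives in $(s,y)$. Moreover $\mathsf DB=O(\mu^2\langle x\rangle^2)$ and $\mathsf D(g-1)=O(\mu^2/\ell^2)$.
\end{proof}

\begin{lemma}\label{lem:data}
Let $\alpha>\beta-2$ and $\varsigma>\sigma+d/p$, and let $\kappa>0$ be small. Let $\pi$ be either $\rho_\eps$ or $\eps^{-\kappa}(\rho_\eps-\rho'_{\eps'})$, where $\eps'\le\eps\le1$ and $\rho'$ is a mollifier. Then $\pi*\xi$ satisfies (D1) and $\pi*u_0$ satisfies (D2), uniformly in $\eps,\eps'$. Moreover,
\[
\|e^{-\gamma tH}u_0^\eps\|_\infty\lesssim_\eps t^{-\sigma/2}\,,\qquad\E\sup_{t\le\ell^2}\|K(\one_I\xi_\eps)(t)\|_\infty\lesssim\eps^{-\alpha}\,.
\]
\end{lemma}

\begin{proof}
Property (D1) follows from $|\hat\pi(\zeta)|\lesssim\langle\zeta\rangle^\kappa$. For (D2), let $v_\eta=(1+\eta^2H)^{-1}u_0$, so that $\|v_\eta\|_{L^p}\lesssim\eta^{-\sigma}$. The measure $\mfm_0=\sum_\eta\eta^{(\sigma+\kappa)p}|v_\eta|^p\,dx$, summed over dyadic $\eta\le1$, is finite. Let $\varphi$ be supported in $B(0,2)$ and $\varphi_{\mu,x}=\mu^{-d}\varphi((\cdot-x)/\mu)$. Taking $\eta\asymp\mu$, we get
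\[
|u_0(\varphi_{\mu,x})|=|v_\eta((1+\eta^2H)\varphi_{\mu,x})|\lesssim\|\varphi\|_{C^2}\,\mu^{-\sigma-\kappa-d/p}\langle\mu x\rangle^2\,\mfm_0(B(x,2\mu))^{1/p}\,.
\]
Averaging over translations gives the same bound for $u_0^\eps$, with the measure $|\rho_\eps|*\mfm_0$. For $u_0^\eps-u_0$ and $\mu\ge\eps$, moving the mollifier onto $\varphi$ gains a factor $\eps/\mu$ at the cost of one derivative. Since $1\wedge(\eps/\mu)\le(\eps/\mu)^\kappa$, (D2) follows.

The same duality with $\eta=1/\langle x\rangle$ gives $|u_0^\eps(x)|\lesssim_\eps\langle x\rangle^\sigma$, and Mehler's formula then bounds $e^{-\gamma tH}u_0^\eps$. Finally, let $\beta-2<\alpha'<\alpha$. By Lemma \ref{lem:kernel} and Plancherel's formula, $\mathsf D\dot K_\nu(\one_I\xi_\eps)(z)$ is Gaussian with standard deviation $\lesssim(\nu+\eps)^{-1-\alpha'}\langle\nu x\rangle^{-1}$. The Sobolev embedding on boxes of size $\nu$, with a high moment summed over boxes, bounds its expected supremum by $\nu^{-\kappa}(\nu+\eps)^{-1-\alpha'}$. Integrate over $\nu\le\ell$, and treat $K^\sharp_\ell$ in the same way.
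\end{proof}

\section{Uniqueness of the constant and roughness of the limit}\label{app:B}

\begin{proof}[Proof of necessity in part 2 of Theorem \ref{thm:main}]
We read the shift off a singularity of the initial condition. Fix $s\in(\beta-2,1)$ and let $u_0=|x|^{-s}\one_{|x|\le1}$. It lies in $L^p$ for $p<d/s$, so we can choose the exponents with $\alpha<s$ and $\omega-\delta<\theta<s$. Let $u_\eps^b$ be the solution with constant $\mfC_\eps+b$. For small $\kappa>0$, set
\[
\eta=\mu\vee\eps^{1-\kappa}\,,\qquad\Lambda f=\eta^s\big(e^{-\eta^2H}f(\mu^2,\cdot)\big)(0)\,.
\]
Below, $o(1)$ refers to convergence in probability as $\mu,\eps\to0$. Since $\eps/\eta\to0$, Mehler's formula shows that $A=\Lambda(e^{-\gamma tH}u_0^\eps)$ equals $c\,(1+\gamma\mu^2/\eta^2)^{-s/2}+o(1)$ with $c>0$. We claim that, uniformly in $|b|\le\mu^{-2}$,
\begin{equation}\label{eq:Lambda}
\Lambda(u^b_\eps-U_\eps)=A\big(e^{\gamma b\mu^2}-1\big)+o(1)\,.
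\end{equation}
We must show that the stochastic convolutions and the nonlinear part contribute $o(1)$.

Suppose $\eta=\mu$, and use \eqref{eq:series} and Lemma \ref{lem:sum} with $\ell=\mu$. The nonlinear part contributes $O(\mu^{s+\delta-\omega})$. For the stochastic convolutions, use \eqref{eq:series} with $v=0$, for which we may take $\omega<s$.

Suppose $\eta>\mu$. The stochastic convolutions are $O(\eps^{-\alpha})$ in $L^\infty$ by Lemma \ref{lem:data}. We also have $\|u_0^\eps\|_\infty\lesssim\eps^{-s}$ and $|\mfC_\eps|\lesssim\eps^{-2s}$. Picard iteration in $L^\infty$ on $[0,\mu^2]$ then bounds the nonlinear part by $O(\eta^2\eps^{-3s})$. Both bounds are $o(\eta^{-s})$ for small $\kappa$. This proves \eqref{eq:Lambda}.

Assume now that $u_\eps^{b_\eps}-U_\eps$ converges in $C_T\B^{-\theta}_{\infty,\infty}$. Since $\theta<s$, we get $\Lambda(u_\eps^{b_\eps}-U_\eps)=o(1)$. If $|b_\eps|\to\infty$ along a sequence, the choice $\mu=|b_\eps|^{-1/2}$ contradicts \eqref{eq:Lambda}. So $b_\eps$ is bounded.

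Let $b,b'$ be two of its limit points. By Section \ref{sec:OH}, the limits of $u_\eps^b$ and $u_\eps^{b'}$ agree for small times. Apply Lemma \ref{lem:stab} with $\ell=\mu$ to the family
\[
g_\tau(t)=e^{\gamma bt}+\tau\mu^{-2}\big(e^{\gamma b't}-e^{\gamma bt}\big)\,,\qquad\tau\in[0,1]\,,
\]
at $\tau=\mu^2$. For $\eta=\mu$, the differences of the error terms above gain a factor $\mu^2$. Hence
\[
\mu^{-2}\Lambda(u_\eps^{b'}-u_\eps^b)=A\gamma(b'-b)+o(1)\,.
\]
Letting $\eps\to0$ and then $\mu\to0$ gives $b=b'$.
\end{proof}

\begin{proof}[Proof of the second claim in part 3 of Theorem \ref{thm:main}]
Fix $t>0$. The function $e^{-\gamma tH}u_0$ is in the Schwartz class. Let $X=U(t)-e^{-\gamma tH}u_0$ and $Y_\mu=\mu^{\beta-2}e^{-\mu^2H}X$. For $0\le t'\le\mu^2$ and $|x|\le1/\mu$, the Fourier transform of the Gaussian $M(\mu^2+\gamma t',x,\cdot)$ has modulus $\gtrsim1$ on $|\zeta|\le1/\mu$. So \eqref{eq:lower} gives $\E|Y_\mu(x)|^2\gtrsim1$ for $|x|\le1/\mu$ and small $\mu$.

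We use two classical facts \cite{LT91}. A supremum of countably many centred jointly Gaussian variables, taken in modulus, is either almost surely infinite or has all moments. In the second case the family is relatively compact in $L^2(\Omega)$, by Sudakov's inequality.

For $p'<\infty$ we have $\E\|Y_\mu\|_{L^{p'}}^{p'}\gtrsim\mu^{-d}$. So almost surely $X\notin\B^{-s}_{p',\infty}$ for every $s<\beta-2+d/p'$. For $p'=\infty$, note that for any $h>0$ the noise before time $t-h$ contributes $o(1)$ to $Y_\mu(0)$. The only possible limit point of $Y_\mu(0)$ in $L^2(\Omega)$ is therefore $0$, which the variance bound excludes. So almost surely $X\notin\B^{2-\beta}_{\infty,\infty}$.

On the other hand, $u^\gamma(t)-U(t)\in\B^{-\theta-d/p'}_{p',\infty}$ on $\{t<T\}$, by \eqref{eq:emb}. Since $\theta<\beta-2$, it follows that $u^\gamma(t)\notin\B^{2-\beta}_{p',\infty}$. Fubini's theorem concludes the proof.
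\end{proof}

\end{document}
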